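\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
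\newcommand{\frP}{\mathfrak{P}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\uA}{\underline{A}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tI}{\tilde{I}}
\newcommand{\Nm}{\mathbf{N}}

\begin{document}

\title{Simple Shimura varieties and the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field. Let $B$ be a non-commutative division algebra of dimension $2g$ over $\bQ$ which is split or division at each place of its center, and whose roots of unity are central. We prove that if $B$ ramifies above a prime exceeding an effective bound depending only on $K$ and $g$, then every polarized abelian variety of dimension $g$ with an action of $B$ and field of moduli in $K$ has complex multiplication. In particular, for odd $n$, all but finitely many division algebras of degree $n$ over $\bQ(\sqrt{-1})$ of this kind give Shimura varieties whose only $K$-valued points are CM points. We also show that simple Shimura varieties of every dimension violate the Hasse principle over infinitely many number fields.
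\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a division algebra of dimension $2g$ over $\bQ$ with a positive involution $*$. Let $E$ be its center and write $[B:E]=n^2$, where $n\geq 2$. Let $\cR$ be the set of finite places of $E$ at which $B$ ramifies. Throughout the paper we assume
\begin{equation}\label{EqnAssump}
\cR\neq\emptyset,\quad\text{and $B_\frp$ is a division algebra for every $\frp\in\cR$.}
\end{equation}
The second condition is automatic when $n$ is prime. We write $p(B)$ for the largest rational prime below a place in $\cR$.

A $B$-abelian variety is a polarized abelian variety of dimension $g$ with an action of $B$ (Definition \ref{DefBAV}). For an indefinite quaternion algebra over $\bQ$, these are parametrized by Shimura curves. When $E$ is imaginary quadratic, they are parametrized by the simple Shimura varieties $X_U$ of Kottwitz \cite{Kot}. These are projective of dimension $rs$, where $(r,s)$ is a signature with $r+s=n$. For $r=1$ they are ball quotients, and they are the number field counterparts of the Drinfeld--Stuhler varieties.

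Jordan \cite{Jor} found criteria for a Shimura curve to have no point over a quadratic field, and deduced a counterexample to the Hasse principle. Arai, Hattori, Kondo and Papikian \cite{AHKP} obtained such a criterion for Drinfeld--Stuhler varieties of any dimension. Their counterexamples are curves, because local points had been studied only in dimension one. Criteria of this type say nothing over a field where CM points exist. There, the conjecture attributed to Coleman \cite{BFGR} predicts that only finitely many algebras occur as endomorphism algebras in a given dimension. Our aims are the following.
\begin{enumerate}
\item Describe the points over an arbitrary number field when $B$ is large.
\item Construct local points on $X_U$ in every dimension.
\item Produce counterexamples to the Hasse principle in every dimension.
\end{enumerate}

We call $B$ \emph{torsion-free} if all its roots of unity lie in $E$. We also use a slightly stronger condition, \emph{neatness} (Definition \ref{DefNeat}). Both hold as soon as $\cR$ contains places above two primes which split completely in a cyclotomic field depending only on $g$.

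\begin{thm}[Theorem \ref{ThmMain}]\label{ThmIntroMain}
Let $K$ be a number field and $g\geq2$ an integer. There is an effective constant $p_0=p_0(K,g)$ with the following properties.
\begin{enumerate}
\item If $B$ is torsion-free and $p(B)>p_0$, then every $B$-abelian variety with field of moduli contained in $K$ has complex multiplication.
\item Let $B$ range over all torsion-free algebras of dimension $2g$, with arbitrary center. The abelian varieties without complex multiplication which underlie a $B$-abelian variety with field of moduli contained in $K$ form finitely many isomorphism classes over $\bar{\bQ}$.
\end{enumerate}
\end{thm}

In odd degree, the condition on roots of unity is usually empty.

\begin{cor}[Corollary \ref{CorShimura} and Example \ref{ExNeat}]\label{CorIntro}
Let $n\geq3$ be odd. Let $E$ be an imaginary quadratic field other than the fields $\bQ(\sqrt{-\ell})$ with $\ell\equiv3\bmod4$ prime and $\ell-1\mid 2n$. Let $K/E$ be a finite extension. For all but finitely many $B$ of degree $n$ over $E$, and for all signatures and levels, $X_U(K)$ consists of CM points. If $E$ is the only CM subfield of $K$, then $X_U(K)=\emptyset$ for all but finitely many $B$.
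\end{cor}

\begin{thm}[Theorem \ref{ThmHPV}]\label{ThmIntroHPV}
Let $E$ be an imaginary quadratic field with Hilbert class field $H$. Let $B$ be neat of degree $n\geq2$, and suppose that the ideal class of some $\frp\in\cR$ has order prime to $n$. Let $X^0$ be a geometric component of a simple Shimura variety of standard level attached to $B$. Then $X^0$ is defined over $H$, and there are infinitely many extensions $K/H$ of degree $n$ such that
\[
X^0(\bA_K)\neq\emptyset\quad\text{and}\quad X^0(\bA_K)^{\Br}=\emptyset.
\]
\end{thm}

Let us compare these results with earlier work. Jordan's method was extended by Skorobogatov \cite{Sko}, Rotger--de Vera-Piquero \cite{RV} and Arai \cite{Ara}, and by Matsuda \cite{Mat1,Mat2} to quaternionic Shimura varieties of higher dimension. These are non-existence results under hypotheses on the field and the algebra. Ullmo \cite{Ull} deduced finiteness of points on a single Shimura variety of neat level from Faltings's theorem, and for neat algebras Theorem \ref{ThmIntroMain} (2) is a uniform version of that argument. Theorem \ref{ThmIntroMain} (1) identifies the points, over every number field and with an effective bound. Since $X_U$ has no non-zero holomorphic one-forms for $n\geq3$ \cite{Clo}, methods based on an Albanese variety are not available here.

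Our results fall short of the full conjecture of Coleman. The algebra must have dimension $2g$ and its action must be part of the moduli problem. The bound depends on $K$ and not only on its degree. If $B$ has a non-central root of unity, we only show that a point without complex multiplication has an exponentially large conductor (Theorem \ref{ThmCM}).

Here is an outline of the proof of Theorem \ref{ThmIntroMain}. Following Mazur \cite{Maz} and Jordan, we attach to a point its canonical isogeny character at a place above $p=p(B)$. As in the work of Serre \cite{Ser72}, Momose \cite{Mom} and Larson--Vaintrob \cite{LV}, a power of it is the reduction of an algebraic Hecke character $\chi$. Because $B_\frp$ is a division algebra, this determines a fixed power of \emph{every} Frobenius eigenvalue at each place of norm at most $p^\delta$. On the other hand, if $B$ is torsion-free, then inertia is central outside a bounded number of primes, none larger than $p$. We can therefore use the finite determination argument of Faltings and Serre \cite{Fal,Ser81} to compare $\chi$ with the $3$-adic representation. The relation at small places extends to the whole Galois group and forces complex multiplication.

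When $B$ is not neat, the comparison uses the zero-free half-plane for Hecke $L$-functions proved in the recent preprints \cite{OAI,Liu}. The neat case of Theorem \ref{ThmIntroMain}, and all of Theorem \ref{ThmIntroHPV}, are independent of it.

For Theorem \ref{ThmIntroHPV}, we obtain local points from CM points with a prescribed local torus. The obstruction is one cyclic algebra, built from a global unit and from the analogue of the Shimura covering used in \cite{Sko}.

The paper is arranged as follows. In \S\ref{SecBAV} we study reductions of $B$-abelian varieties, and in \S\ref{SecChar} their canonical isogeny characters. Theorem \ref{ThmIntroMain} is proved in \S\ref{SecGlobal}. In \S\ref{SecShimura} we apply it to $X_U$ and construct local points. Theorem \ref{ThmIntroHPV} is proved in \S\ref{SecHPV}.

\section{$B$-abelian varieties}\label{SecBAV}

For a field $k$, we write $G_k=\Gal(\bar{k}/k)$. Put
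\[
N=|\mathit{GL}_{2g}(\bZ/15\bZ)|.
\]
In any characteristic, the automorphism group of a polarized abelian variety of dimension $g$ acts faithfully on the $3$-torsion or on the $5$-torsion. Its order therefore divides $N$.

\subsection{Definition and Galois action}

\begin{dfn}\label{DefBAV}
Let $k$ be a field of characteristic zero. A $B$-abelian variety over $\bar{k}$ is a triple $\uA=(A,\iota,\lambda)$, where $A$ is an abelian variety of dimension $g$, $\iota:B\to\End^0(A)$ is a homomorphism with $\iota(\cO_E)\subseteq\End(A)$, and $\lambda$ is a polarization whose Rosati involution induces $*$ on $B$. We say that $\uA$ is \emph{$k$-rational}, or has field of moduli contained in $k$, if $\uA^\sigma\simeq\uA$ for all $\sigma\in G_k$.
\end{dfn}

The condition on $\cO_E$ can always be arranged by an isogeny. The rational homology of $A$ is a $B$-vector space of dimension one. Hence $V_\ell A$ is free of rank one over $B\otimes\bQ_\ell$, and $\End^0_B(A)$ embeds in $B^\opp$. The finite group $\Aut(\uA)$ contains the group $\mu(E)$ of roots of unity in $E$. It equals $\mu(E)$ if $B$ is torsion-free.

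Suppose that $\uA$ is $k$-rational. The pairs $(\sigma,f)$ with $\sigma\in G_k$ and $f:\uA^\sigma\simeq\uA$ form a profinite group $\tG$, which fits into an exact sequence
\[
1\longrightarrow\Aut(\uA)\longrightarrow\tG\longrightarrow G_k\longrightarrow1.
\]
It acts on $A(\bar{k})$ by $x\mapsto f(\sigma x)$. We obtain continuous representations $\rho_\ell:\tG\to\Aut(T_\ell A)$ commuting with $B$. By Galois descent, a closed subgroup of $\tG$ which maps isomorphically onto $G_{k'}$ defines a model of $\uA$ over $k'$, and the Galois action on the model is the action of this subgroup.

\subsection{Reduction}

Let $k$ be a finite extension of $\bQ_q$ whose residue field has $Q$ elements, and let $\uA$ be $k$-rational. Let $\tI\subseteq\tG$ be the inverse image of the inertia group $I\subseteq G_k$. A \emph{Frobenius element} of $\tG$ is any lift of an arithmetic Frobenius element of $G_k$.

The algebra $B$ acts on the rational character group of the toric part of the semistable reduction of $A$. This space has dimension at most $g<[B:\bQ]$, so it is zero. Thus $A$ has good reduction over a finite extension of $k$. Let $\uA_0=(A_0,\iota,\lambda)$ be the reduction over $\bar{\bF}_q$.

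\begin{lem}\label{LemRed}
\begin{enumerate}
\item\label{LemRedI} The injection $\Aut(\uA)\to\Aut(\uA_0)$ extends to a homomorphism $\tI\to\Aut(\uA_0)$ through which $\tI$ acts on $T_\ell A$ for all $\ell\neq q$.
\item\label{LemRedF} A Frobenius element of $\tG$ acts on $T_\ell A$, for all $\ell\neq q$, through one endomorphism $\pi$ of $A_0$ commuting with $B$. Its eigenvalues are algebraic integers of absolute value $Q^{1/2}$.
\item\label{LemRedE} Suppose that $\frp\in\cR$ does not divide $q$. For every commutative $E$-subalgebra $L$ of $\End^0_B(A_0)$, the algebra $L\otimes_EE_\frp$ is a field whose degree over $E_\frp$ divides $n$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue as in \cite{ST}. For $(\sigma,f)\in\tG$, the isomorphism $f$ extends to the abelian schemes over $\cO_{\bar{k}}$. If $\sigma\in I$, its reduction is an automorphism of $\uA_0$, which gives (\ref{LemRedI}). If $\sigma$ is a Frobenius element, the reduction is an isomorphism $\uA_0^{(Q)}\simeq\uA_0$. Its composite $\pi$ with the relative Frobenius satisfies $\pi^*\lambda=Q\lambda$, which gives (\ref{LemRedF}).

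Let $p$ be the prime below $\frp$. The $\frp$-part of the injection $\End^0_B(A_0)\otimes\bQ_p\to\End_{B\otimes\bQ_p}(V_pA)$ embeds $L\otimes_EE_\frp$ in the division algebra $B_\frp^\opp$. This proves (\ref{LemRedE}).
\end{proof}

We say that $\uA$ is \emph{good} over $k$ if $\tI$ and $\Aut(\uA)$ have the same image in $\Aut(\uA_0)$. Equivalently, every element of $I$ has a lift acting trivially on $A_0$.

For a number field $K$ and a $K$-rational $\uA$, let $\Sigma(\uA)$ be the finite set of primes below the places $v$ such that $\uA$ is not good over $K_v$.

\subsection{Roots of unity}

\begin{dfn}\label{DefNeat}
We call $B$ \emph{neat} if, for every prime $q$ and every root of unity $\zeta\notin E$, there is a place $\frp\in\cR$ not dividing $q$ such that $E(\zeta)\otimes_EE_\frp$ is not a field of degree dividing $n$ over $E_\frp$.
\end{dfn}

By (\ref{EqnAssump}), a neat algebra is torsion-free.

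\begin{exmp}\label{ExNeat}
Only finitely many roots of unity have degree at most $2g$ over $\bQ$. If $\cR$ contains places above two primes which split completely in the field they generate, then $B$ is neat.

Let $E$ be imaginary quadratic and $n$ odd. Suppose that $\zeta\notin E$ and that $[E(\zeta):E]$ divides $n$. Then $E\subseteq\bQ(\zeta)$ and $[\bQ(\zeta):\bQ]\equiv2\bmod4$. This forces $E=\bQ(\sqrt{-\ell})$ for a prime $\ell\equiv3\bmod4$ with $\ell-1\mid2n$. For any other $E$, every $B$ is torsion-free, and $B$ is neat if $\cR$ contains places above two primes.
\end{exmp}

\begin{prop}\label{PropSigma}
Let $K$ be a number field and let $\uA$ be $K$-rational. If $B$ is torsion-free, then $\Sigma(\uA)$ has at most $N+1$ elements, each at most $p(B)$. If $B$ is neat, then every $k$-rational $B$-abelian variety over a finite extension $k/\bQ_q$ is good.
\end{prop}
\begin{proof}
Suppose that $\uA$ is not good at a place above $q$. Since $\mu(E)\subseteq\Aut(\uA)$, there is $\gamma\in\Aut(\uA_0)$ not in $E$. There is at most one $q$ which lies below every place in $\cR$, and there is none if $B$ is neat. For any other $q$, Lemma \ref{LemRed} (\ref{LemRedE}) shows that $E[\gamma]$ is a field $E(\zeta)$, where the order of $\zeta$ divides $N$. It also shows that $d=[E(\zeta):E]$ divides $n$, and that $E(\zeta)\otimes_EE_\frp$ is a field for all $\frp\in\cR$ not dividing $q$. This is impossible if $B$ is neat.

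Suppose that $E(\zeta)\otimes_EE_\frp$ is a field for all $\frp\in\cR$. As $E(\zeta)$ is totally complex, $B\otimes_EE(\zeta)$ then has index $n/d$, and so $E(\zeta)$ embeds in $B$. If $B$ is torsion-free, the set of $\frp\in\cR$ at which $E(\zeta)\otimes_EE_\frp$ is not a field is therefore non-empty. All its elements divide $q$. Hence $q\leq p(B)$, and $q$ is determined by the order of $\zeta$.
\end{proof}

\section{Canonical isogeny character}\label{SecChar}

In this section we fix $\frp\in\cR$, lying above a prime $p$.

\subsection{Definition}

Let $\uA$ be $k$-rational. Choose a $B_\frp$-basis of the $\frp$-part of $V_pA$. The compact group $\tG$ then acts on this part through the units of the maximal order of $B_\frp^\opp$. The residue field $\bF$ of this order has degree $n$ over that of $\frp$. Reduction gives the \emph{canonical isogeny character}
\[
\psi:\tG\to\bF^\times.
\]
We fix an embedding $\bF\subseteq\bar{\bF}_p$. By the Brauer--Nesbitt theorem, $\psi$ occurs in the semisimplification of $A[p]\otimes\bar{\bF}_p$. The character $\psi^N$ factors through $G_k$.

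\subsection{Behavior at $p$}

Let $k$ be a finite unramified extension of $\bQ_p$ with residue field $\kappa$ of degree $f$. Let $\omega:k^\times\to G_k^{\mathrm{ab}}$ be the local Artin map, normalized so that uniformizers give arithmetic Frobenius elements. Let $\theta_j$ be the fundamental character of $I$ of level $j$. For $j\mid f$ and $u\in\cO_k^\times$, we have
\begin{equation}\label{EqnTheta}
\theta_j(\omega(u))=N_{\kappa/\bF_{p^j}}(\bar{u})^{-1}
\end{equation}
by \cite[\S1]{Ser72}.

Let $I'$ be the kernel of $\tI\to\Aut(\uA_0)$. It maps isomorphically onto an open normal subgroup of $I$, whose index $e$ divides $N$. It thus defines a model of $A$ over an extension $k'$ of $k^{\mathrm{nr}}$ of degree $e$. This model has good reduction by the criterion of N\'eron--Ogg--Shafarevich. If $\uA$ is good, then $e=1$.

\begin{lem}\label{LemAtP}
If $p>N^2+1$, then there are integers $a_\tau\in[0,N^2]$, indexed by the embeddings $\tau:\kappa\to\bar{\bF}_p$, such that
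\[
\psi^{N^2}(\omega(u))=\prod_\tau\tau(\bar{u})^{-a_\tau},\quad u\in\cO_k^\times.
\]
\end{lem}
\begin{proof}
By \cite[Corollaire 3.4.4]{Ray}, we have $\psi|_{I'}=(\theta'_j)^{\sum b_ip^i}$ with $0\leq b_i\leq e$, where $\theta'_j$ is a fundamental character of $k'$ and $0\leq i<j$. Repeating the digits, we may assume $f\mid j$. Since $(\theta'_j)^e=\theta_j|_{I'}$, the characters $\psi^N$ and $\theta_j^{\sum(N/e)b_ip^i}$ agree on $I'$. Their $N$-th powers agree on $I$, that is,
\[
\psi^{N^2}|_I=\theta_j^{\sum a_ip^i},\quad a_i=N^2b_i/e.
\]
The left side extends to a character of $G_k$, so it equals its own $p^f$-th power. As $a_i<p-1$, the digits $a_i$ have period $f$. The lemma follows from (\ref{EqnTheta}).
\end{proof}

The following sharper statement will be used in \S\ref{SecHPV}.

\begin{lem}\label{LemAtPExact}
Suppose that $E_\frp=\bQ_p$, that a maximal order of $B$ acts on $A$, and that $\uA$ is good over $k$. Suppose also that $A_0[\frp^\infty]$ is neither \'etale nor multiplicative. Then
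\[
\psi|_{I'}=\theta_n^{a(\Phi)},\quad a(\Phi)=\sum_{i\in\Phi}p^i,
\]
for a non-empty proper subset $\Phi$ of $\{0,\ldots,n-1\}$.
\end{lem}
\begin{proof}
Let $\mathcal{A}$ be the abelian scheme over $\cO_{k^{\mathrm{nr}}}$ extending the model above. Let $\Pi$ be a prime element of the maximal order of $B_\frp$. The kernel $\mathcal{G}$ of $\Pi$ on $\mathcal{A}[\frp^\infty]$ is a finite flat $\bF_{p^n}$-vector space scheme of rank one. Its character is $\psi$, up to an automorphism of $\bF_{p^n}$.

By \cite[\S1.4 and \S3.4]{Ray}, $\mathcal{G}$ is defined by equations $x_i^p=\delta_ix_{i+1}$ for $i\in\bZ/n\bZ$, where each $\delta_i$ has valuation $0$ or $1$. Up to their order, these valuations are the digits of the exponent of $\theta_n$ in $\psi|_{I'}$. If they are all equal, then $\mathcal{G}$ is \'etale or multiplicative. So is $\mathcal{A}[\frp]$, being a successive extension of copies of $\mathcal{G}$. This contradicts the assumption.
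\end{proof}

\subsection{Global class field theory}

Let $K\subseteq\bar{\bQ}$ be a number field with class number $h$ and Galois closure $M$ over $\bQ$. Put $m=N^2h$. We write $\Nm v$ for the norm of a finite place $v$. Until the end of \S\ref{SecGlobal}, constants are effective and depend only on $K$ and $g$.

\begin{prop}\label{PropHecke}
There are constants $p_1$ and $\delta\in(0,1)$ with the following property. Let $\uA$ be $K$-rational and suppose $p>p_1$. Then there is an algebraic Hecke character $\chi$ of $K$, of conductor one and with values in $M$, such that
\begin{equation}\label{EqnTrace}
[M:\bQ]\Tr(\rho_3(\gamma)^m)=2g\Tr_{M/\bQ}\chi(v)
\end{equation}
for every place $v\nmid3$ with $\Nm v\leq p^\delta$ and every Frobenius element $\gamma\in\tG$ above $v$.
\end{prop}
\begin{proof}
We may assume that $p>N^2+1$ and that $p$ is unramified in $K$. Fix a surjection $\bar{\bZ}\to\bar{\bF}_p$ with kernel $\frP$. It identifies the embeddings $K\to\bar{\bQ}$ with the pairs consisting of a place above $p$ and an embedding of its residue field in $\bar{\bF}_p$. Lemma \ref{LemAtP} thus gives an integer $a_\tau\in[0,N^2]$ for each $\tau:K\to\bar{\bQ}$. Write $\alpha^a=\prod_\tau\tau(\alpha)^{a_\tau}$.

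The character $\psi^{N^2}$ is unramified outside $p$ by Lemma \ref{LemRed} (\ref{LemRedI}). It is trivial at the real places, being an even power of $\psi^N$. Artin reciprocity gives
\begin{equation}\label{EqnRecip}
\prod_{v\nmid p}\psi^{N^2}(\Fr_v)^{v(\alpha)}=\alpha^a\bmod\frP
\end{equation}
for all $\alpha\in K^\times$ prime to $p$. In particular $u^a\equiv1\bmod\frP$ for $u$ in a fixed finite set of generators of $\cO_K^\times$. There are finitely many possible $a$, so for large $p_1$ we get $u^a=1$ for all units $u$.

We can now define $\chi(\fra)=\alpha^a$, where $\fra^h=(\alpha)$. This is an algebraic Hecke character of conductor one. The element $\chi(v)$ is an algebraic integer. Choosing $\alpha$ suitably modulo units, we see that its conjugates have absolute value at most $(\Nm v)^c$ for a constant $c$.

Let $v\nmid3p$, and let $\pi$ be the endomorphism attached to $\gamma$ by Lemma \ref{LemRed} (\ref{LemRedF}). Then $\psi(\gamma)$ is the reduction of an eigenvalue $\pi_1\in\bar{\bZ}$ of $\pi$. By (\ref{EqnRecip}), we have $\pi_1^m-\chi(v)\in\frP$. This algebraic integer has degree at most $2g[M:\bQ]$, so its norm is at most $(\Nm v)^{c'}$ in absolute value, for a constant $c'\geq1$. If $\delta<1/c'$ and $\Nm v\leq p^\delta$, then $v\nmid p$ and we conclude that $\pi_1^m=\chi(v)$.

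By Lemma \ref{LemRed} (\ref{LemRedE}), $\bQ[\pi]$ is a field. Hence the eigenvalues of $\pi$ are the conjugates of $\pi_1$, all with the same multiplicity. The mean of their $m$-th powers is the mean of the conjugates of $\chi(v)$, which is (\ref{EqnTrace}).
\end{proof}

\section{Global points}\label{SecGlobal}

\subsection{Frobenius elements of small norm}

The following theorem was proved over $\bQ$ and $\bQ(\sqrt{-3})$ in \cite{OAI}, and extended to all number fields by Liu.

\begin{thm}[\cite{Liu}, Theorem 17.1]\label{ThmQRH}
There is an absolute constant $\vartheta_0<1$ such that no Hecke $L$-function attached to a character of finite order of a number field vanishes for $\mathrm{Re}(z)>\vartheta_0$.
\end{thm}

We use it through the standard argument of Lagarias--Odlyzko \cite{LO}.

\begin{lem}\label{LemCheb}
For each $t\geq1$ there is a constant $C=C(K,t)$ with the following property. Let $S$ be a finite set of primes and put $y=2+\sum_{q\in S}\log q$. Let $L/K$ be a Galois extension of degree at most $t$ which is unramified outside $S$. Then every $\sigma\in\Gal(L/K)$ is a Frobenius element above a place $v$ of $K$, not above $S$, with $\Nm v\leq y^C$.
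\end{lem}
\begin{proof}
The logarithm of the absolute discriminant of $L$ is $O(y)$ by \cite[\S1]{Ser81}. View a character $\eta$ of $\langle\sigma\rangle$ as a primitive Hecke character of the fixed field $L^\sigma$. The logarithm of its conductor is also $O(y)$.

Fix $\vartheta$ with $\max(\vartheta_0,1/2)<\vartheta<1$. By Theorem \ref{ThmQRH} and the partial fraction expansion \cite[Proposition 5.7]{IK}, the logarithmic derivative of $L(z,\eta)$ is $O(y+\log(2+|z|))$ on the line $\mathrm{Re}(z)=\vartheta$. Mellin inversion and a shift to this line give
\[
\sum_{\fra}\Lambda(\fra)\eta(\fra)e^{-\Nm\fra/x}=\epsilon_\eta x+O(yx^\vartheta),\quad x\geq2,
\]
where $\epsilon_\eta$ is $1$ for trivial $\eta$ and $0$ otherwise.

Proper prime powers, primes of degree greater than one over $\bQ$, primes above $S$ and ideals of norm greater than $x^2$ together contribute $O(yx^\vartheta)$. By orthogonality, the remaining primes with Frobenius element $\sigma$ have total weight $x/|\langle\sigma\rangle|+O(yx^\vartheta)$. This is positive for $x=y^{C/2}$ with $C$ large. We take $v$ below such a prime.
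\end{proof}

\subsection{Criterion for complex multiplication}

The next theorem places no condition on the roots of unity in $B$.

\begin{thm}\label{ThmCM}
There are constants $p_2$ and $\delta'>0$ with the following property. Let $\uA$ be a $K$-rational $B$-abelian variety and put $p=p(B)$. Assume
\[
p>p_2\quad\text{and}\quad\sum_{q\in\Sigma(\uA)}\log q\leq p^{\delta'}.
\]
Then $A$ has complex multiplication. Moreover, for almost all $v$, the $m$-th power of each Frobenius eigenvalue at $v$ is conjugate to $\chi(v)$, where $\chi$ is as in Proposition \ref{PropHecke}.
\end{thm}
\begin{proof}
Let $\chi_3:G_K\to(\cO_M\otimes\bZ_3)^\times$ be the $3$-adic character attached to $\chi$ \cite{Wei}. It is unramified outside $3$ and satisfies $\chi_3(\Fr_v)=\chi(v)$. The group $\tG$ acts on
\[
W_1=(T_3A)^{\otimes m}\quad\text{and}\quad W_2=\cO_M\otimes\bZ_3.
\]
Let $R$ be the $\bZ_3$-span of its image in $\End(W_1)\times\End(W_2)$. This is a ring whose rank is bounded in terms of $K$ and $g$. Let $c$ be the cyclic permutation of the factors of $W_1$, and define a linear form on $R$ by
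\[
F(x_1,x_2)=[M:\bQ]\Tr(x_1c)-2g\Tr(x_2).
\]
For $\gamma\in\tG$, we have
\[
F(\gamma)=[M:\bQ]\Tr(\rho_3(\gamma)^m)-2g\Tr\chi_3(\gamma).
\]

Let $\Gamma$ be the image of $\tG$ in $(R/3R)^\times$. Its quotient by the image of $\Aut(\uA)$ is the Galois group of an extension $L/K$ of bounded degree. Put $S=\Sigma(\uA)\cup\{3\}$. At a place not above $S$, every element of inertia has a lift acting trivially on $W_1$ and $W_2$. Hence $L/K$ is unramified outside $S$.

By Lemma \ref{LemCheb}, every element of $\Gamma$ is the image of a Frobenius element of $\tG$ above a place $v\nmid3$ with
\[
\Nm v\leq(2+\log3+p^{\delta'})^C.
\]
Here we use that all lifts of a Frobenius element of $G_K$ are Frobenius elements. For $\delta'=\delta/2C$ and $p_2$ large, this bound is at most $p^\delta$. Proposition \ref{PropHecke} shows that $F$ vanishes on these elements. They span $R/3R$, and so they span $R$ by Nakayama's lemma. Therefore $F=0$.

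Applying this to all powers of $\gamma\in\tG$, we see that $\rho_3(\gamma)^m$ and $\chi_3(\gamma)$ have the same set of eigenvalues. This proves the last assertion.

Take a model of $A$ over a finite extension $K'/K$ such that the Zariski closure $\mathbf{G}$ of $\rho_3(G_{K'})$ is connected. It is reductive by \cite{Fal}. As $\chi_3$ is trivial on the commutator subgroup of $G_{K'}$, every element of the derived group of $\mathbf{G}$ has a unipotent $m$-th power. That group contains no non-trivial torus, so $\mathbf{G}$ is a torus. By \cite{Fal}, the algebra $\End^0_{K'}(A)\otimes\bQ_3$ is the commutant of $\mathbf{G}$. It therefore contains a commutative semisimple subalgebra of dimension $2g$, and so does $\End^0(A)$.
\end{proof}

\subsection{Finiteness}

\begin{thm}\label{ThmMain}
There is a constant $p_0$ such that the following holds for all torsion-free $B$ of dimension $2g$ and all $K$-rational $B$-abelian varieties $\uA$.
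\begin{enumerate}
\item If $p(B)>p_0$, then $A$ has complex multiplication.
\item If $p(B)\leq p_0$, then $A$ belongs to a finite set of isomorphism classes over $\bar{\bQ}$ which depends only on $K$ and $g$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{PropSigma}, we have $\sum_{q\in\Sigma(\uA)}\log q\leq(N+1)\log p(B)$. For large $p_0\geq3$, Theorem \ref{ThmCM} gives (1).

Suppose $p(B)\leq p_0$. The kernel of $\tG\to\Aut(A[3])$ meets $\Aut(\uA)$ trivially. It defines a model of $A$ over a Galois extension $K'/K$ of degree at most $N$. At a place above a prime $q>p_0$, the triple $\uA$ is good by Proposition \ref{PropSigma}. Every element of inertia there has a lift acting trivially on $T_3A$, and this lift lies in the kernel. Hence $K'/K$ is unramified at that place and the model has good reduction above it.

Hermite's theorem leaves finitely many fields $K'$. Over each of them there are finitely many abelian varieties of dimension $g$ with good reduction above all $q>p_0$, by \cite{Fal,Zar}.
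\end{proof}

\begin{rmk}
If $B$ is neat, then $S=\{3\}$ in the proof of Theorem \ref{ThmCM}. The field $L$ lies in a finite set, and the unconditional effective Chebotarev theorem \cite{LO} replaces Lemma \ref{LemCheb}. Theorem \ref{ThmQRH} is then not needed.
\end{rmk}

\begin{cor}\label{CorColeman}
Let $n$ be a prime such that $2n+1$ is composite. Then only finitely many non-commutative algebras occur as $\End^0_K(A)$ for an absolutely simple abelian variety $A$ of dimension $n^2$ over $K$.
\end{cor}
\begin{proof}
Note that $n\geq7$. The dimension of $B=\End^0_K(A)$ divides $2n^2$. By Albert's classification, $B$ has degree $n$ over an imaginary quadratic field $E$, and $B=\End^0(A_{\bar{\bQ}})$. As in Example \ref{ExNeat}, a non-central root of unity in $B$ would give $\ell^{j-1}(\ell-1)=2n$ for an odd prime $\ell$ and some $j\geq1$. This is impossible, so $B$ is torsion-free. As $A$ does not have complex multiplication, Theorem \ref{ThmMain} leaves finitely many geometric isogeny classes.
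\end{proof}

\section{Simple Shimura varieties}\label{SecShimura}

From now on $E$ is imaginary quadratic. The places in $\cR$ then lie above primes which split in $E$.

\subsection{Definition and rational points}

Let $V=B$, viewed as a left $B$-module. Choose $\beta\in B^\times$ with $\beta^*=-\beta$, and put $\langle x,y\rangle=\Tr_{B/\bQ}(x\beta y^*)$. Let $G$ be the group over $\bQ$ of $B$-linear similitudes of this alternating form. Then $G_\bR\simeq\mathit{GU}(r,s)$ with $r+s=n$, and we assume $rs>0$. By real approximation on $\beta$, every such signature occurs.

For a compact open subgroup $U\subseteq G(\bA_f)$, let $X_U$ be the canonical model over $E$ of the associated Shimura variety \cite{Del,Kot}. It is projective of dimension $rs$. Fix a $U$-stable lattice in $V$ over a maximal order of $B$. By \cite[\S4]{Del}, a point of $X_U$ over a field $k\supseteq E$ gives a $k$-rational $B$-abelian variety $\uA$ with an action of this order and with a level $U$ structure. The two eigenspaces of $E$ on $\Lie(A)$ have dimensions $nr$ and $ns$.

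Let $q=\frq\bar{\frq}$ be split in $E$, and let $A_0$ be a reduction of $A$ in characteristic $q$. Then $A_0[\frq^\infty]$ has height $n^2$ and dimension $nr$ or $ns$. Hence
\begin{equation}\label{EqnMixed}
A_0[\frq^\infty]\text{ is neither \'etale nor multiplicative.}
\end{equation}

\begin{cor}\label{CorShimura}
Fix $E$, $n$ and a finite extension $K/E$. For all but finitely many torsion-free $B$, and for all $*$, $\beta$ and $U$, the set $X_U(K)$ consists of CM points. If $E$ is the only CM subfield of $K$, then for these $B$ it is empty.
\end{cor}
\begin{proof}
Only finitely many $B$ satisfy $p(B)\leq p_0$, so Theorem \ref{ThmMain} gives the first assertion.

Suppose that $p(B)>p_0$, that $\uA$ comes from $X_U(K)$, and that $E$ is the only CM subfield of $K$. The infinity type of $\chi$ factors through the norm to $E$ \cite{Wei}, so $\chi^h$ takes values in $E$. Choose a large prime $q$ which splits completely in $E$ and in the CM fields of the simple factors of $A$. The reduction $A_0$ at a place above $q$ is ordinary.

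Let $\pi$ be as in Lemma \ref{LemRed} (\ref{LemRedF}) for this place. By Theorem \ref{ThmCM}, the eigenvalues of $\pi^{mh}$ lie in $E$. Since $E[\pi]$ is a field, we get $\pi^{mh}\in E$. A power of $\pi$ is the Frobenius endomorphism of a model of $A_0$ over a finite field, so $A_0[\frq^\infty]$ is isoclinic. Being ordinary, it is \'etale or multiplicative. This contradicts (\ref{EqnMixed}).
\end{proof}

\subsection{Local points}

We call $U=\prod_qU_q$ a \emph{standard level} if it has the following form.
\begin{itemize}
\item If $q=\frq\bar{\frq}$ splits in $E$, then $G(\bQ_q)\simeq(B_\frq^\opp)^\times\times\bQ_q^\times$, and $U_q$ is a maximal compact subgroup.
\item If $q$ does not split, then $G(\bQ_q)$ is the similitude group of a hermitian space of dimension $n$ over $E_q$, and $U_q$ is the stabilizer of the lattice spanned by an orthogonal basis.
\end{itemize}
Standard levels exist, because a self-dual lattice at an inert prime has an orthogonal basis. They contain the central subgroup $\hat{\cO}_E^\times$.

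Fix a standard level and put $X=X_U$. Let $H$ be the Hilbert class field of $E$. The following proposition plays the role of the results of Jordan--Livn\'e \cite{JL} and Papikian \cite{Pap} for curves.

\begin{prop}\label{PropLocal}
Every geometric component $X^0$ of $X$ is defined over $H$. Let $w$ be a place of $H$ above a prime $q$.
\begin{enumerate}
\item If $q$ does not split in $E$, then $X^0(H_w)\neq\emptyset$.
\item If $q$ splits in $E$, then $X^0$ has a point over the unramified extension of $H_w$ of degree $n$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $k$ be the local field in the statement, and fix an embedding $\bar{\bQ}\to\bar{k}$ inducing $w$. We show that each geometric component contains a point fixed by $G_k$.

First we choose a maximal torus $T_q$ of $G_{\bQ_q}$. In case (1), let $T_q$ be the diagonal torus for the orthogonal basis defining $U_q$. In case (2), let $T_q$ be a torus with $T_q(\bQ_q)=\bQ_{q^n}^\times\times\bQ_q^\times$ whose maximal compact subgroup lies in $U_q$. Here $\bQ_{q^n}$ is the unramified extension of degree $n$. In both cases $T_q$ splits over $k$.

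Weak approximation for regular semisimple elements of $\Lie(G)$ gives a maximal torus $T$ over $\bQ$ such that $T_\bR$ is compact modulo the center and $b_q^{-1}Tb_q=T_q$ for some $b_q\in G(\bQ_q)$. Some point $x_\infty$ of the hermitian domain factors through $T_\bR$. Let $\mu$ be its cocharacter. Consider the special points $x=[x_\infty,b]$, where $b\in G(\bA_f)$ has $q$-component $b_q$.

These points meet every component. Indeed, $G^{\mathrm{der}}$ is simply connected, so the set of components is a finite quotient of $D(\bA_f)$, where $D=G/G^{\mathrm{der}}$ \cite[\S2]{Del}. The torus $D$ splits over the quadratic field $E$, so it satisfies weak approximation at $q$ and $\infty$. The adeles away from $q$ therefore surject onto this quotient.

By the reciprocity law defining the canonical model, the Artin image of $t\in k^\times$ sends $x$ to $[x_\infty,\mathbf{r}(t)^{\pm1}b]$, where
\[
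\mathbf{r}(t)=N_{k/\bQ_q}(\mu(t))\in T(\bQ_q).
\]
We claim that $\mathbf{r}(t)\in zb_qU_qb_q^{-1}$ for a central element $z\in(E\otimes\bQ_q)^\times$ which defines a principal ideal of $E$.

In case (1), the multiplier of $\mathbf{r}(t)$ is $N_{k/\bQ_q}(t)^{\pm1}$. This is also the multiplier of $z=N_{k/E_q}(t)^{\pm1}$. Diagonal elements of multiplier one lie in $U_q$. The ideal of $z$ is a norm from $H$, so it is principal.

In case (2), let $f$ be the order of the ideal class of $\frq$. Then $k/\bQ_{q^n}$ is unramified of degree $f$, and $\mu$ is defined over $\bQ_{q^n}$. Thus $\mathbf{r}(t)$ is an $f$-th power modulo the maximal compact subgroup of $T(\bQ_q)$. The group $T(\bQ_q)$ is generated by this subgroup and the center. We may therefore take $z$ to be an $f$-th power. Its ideal is principal, as $\frq^f$ and $\bar{\frq}^f$ are principal.

The claim gives $z\in E^\times\hat{\cO}_E^\times$, and hence $x$ is fixed by $G_k$.

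Finally, $G_E$ acts on the set of components by translations of a finite abelian group \cite[\S3]{Del}. The field $k$ is unramified over the completion of $E$, so this action is unramified at every finite place. It factors through $\Gal(H/E)$.
\end{proof}

\section{Counterexamples to the Hasse principle}\label{SecHPV}

In this section $B$ is neat and $X$ has standard level. We fix $\frp\in\cR$ above a prime $p$, so that $\bF=\bF_{p^n}$. Put
\[
\Delta=\bF^\times/\bF_p^\times,\quad d=|\Delta|=\frac{p^n-1}{p-1}.
\]

\subsection{The Shimura covering and global units}

Let $U'$ be the kernel of the surjection $U\to\Delta$ given by reduction at $\frp$, and put $Y=X_{U'}$. The finite subgroups of $G(\bQ)\subseteq(B^\opp)^\times$ lie in $\mu(E)$, which is central and contained in $U'$. Hence $X$ is smooth and $Y\to X$ is an \'etale $\Delta$-torsor.

Let $x\in X(k)$ correspond to $\uA$ with level structure $\eta U$. The character $\psi$ induces a character $\bar{\psi}_x:G_k\to\Delta$, since $\Aut(\uA)=\mu(E)$. Each $\sigma\in G_k$ has a lift $\gamma\in\tG$ which sends $\eta$ to $\eta u_\gamma$ with $u_\gamma\in U$. For the basis given by $\eta$, the image of $u_\gamma$ in $\Delta$ is $\bar{\psi}_x(\sigma)$. Thus $\bar{\psi}_x$ describes the Galois action on the fiber of $Y$ over $x$.

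\begin{prop}\label{PropUnit}
Let $K/E$ be a finite extension. Assume that there are a place $v_0\mid p$ of $K$, with residue field $\kappa$, and a unit $u\in\cO_K^\times$ such that
\begin{itemize}
\item $K_{v_0}/\bQ_p$ is unramified of degree divisible by $n$,
\item $N_{\kappa/\bF_{p^n}}(\bar{u})$ has order $d$,
\item $u\equiv1\bmod v$ for every place $v\mid p$ other than $v_0$.
\end{itemize}
Then $X(\bA_K)^{\Br}=\emptyset$.
\end{prop}
\begin{proof}
Identify $\Delta$ with $\frac1d\bZ/\bZ$, and let $\mathcal{B}\in\Br(X_K)$ be the cyclic algebra formed from $Y\to X$ and $u$. Up to a sign convention, its invariant at $x\in X(K_v)$ is $\bar{\psi}_x(\omega_v(u))$, where $\omega_v$ is the local Artin map. We show that this is non-zero exactly when $v=v_0$.

The infinite places of $K$ are complex. If $v\nmid p$ is finite, then inertia acts on $T_pA$ through $\mu(E)$ by Proposition \ref{PropSigma}. So $\bar{\psi}_x$ is unramified and vanishes on the unit $u$. If $v\mid p$ and $v\neq v_0$, then $u$ lies in a pro-$p$ subgroup of $K_v^\times$, while $p\nmid d$. The invariant vanishes in these cases.

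Let $v=v_0$ and put $\xi=N_{\kappa/\bF_{p^n}}(\bar{u})$. Lemma \ref{LemAtPExact} applies by Proposition \ref{PropSigma} and (\ref{EqnMixed}). With (\ref{EqnTheta}), it shows that $\bar{\psi}_x(\omega_v(u))$ is the class of $\xi^{-a(\Phi)}$ for a non-empty proper subset $\Phi$ of $\bZ/n\bZ$.

This class is trivial only if $\xi^{a(\Phi)}\in\bF_p$, that is, if $pa(\Phi)\equiv a(\Phi)\bmod d$. Now $pa(\Phi)\equiv a(\Phi+1)\bmod d$, and both $a(\Phi)$ and $a(\Phi+1)$ lie in $[1,d-1]$. The congruence would give $\Phi=\Phi+1$, which is impossible. Hence the invariants of $\mathcal{B}$ have non-zero sum at every adelic point.
\end{proof}

\subsection{Violation of the Hasse principle}

\begin{thm}\label{ThmHPV}
Suppose that the order $f$ of the ideal class of $\frp$ is prime to $n$. Let $X^0$ be a geometric component of $X$. There are infinitely many extensions $K/H$ of degree $n$ with $X^0(\bA_K)\neq\emptyset$ and $X^0(\bA_K)^{\Br}=\emptyset$.
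\end{thm}
\begin{proof}
The variety $X^0$ is smooth, projective and geometrically connected over $H$. By the Lang--Weil bound and Hensel's lemma, there is a finite set $S$ of finite places of $H$ such that $X^0(H_w)\neq\emptyset$ for $w\notin S$. We enlarge $S$ so that it contains all places above $p$, and fix $w_0\in S$ above $\frp$. For $w\in S$, let $k_w/H_w$ be the unramified extension of degree $n$.

We choose a unit $u_w\in k_w$ of norm one over $H_w$ for each $w\in S$. For $w\neq w_0$, put $u_w=1$. The residue field of $k_{w_0}$ is $\bF_{p^{fn}}$. Let $u_{w_0}$ be the Teichm\"uller lift of $y^{p^f-1}$, where $y$ generates $\bF_{p^{fn}}^\times$. The norm of $\bar{u}_{w_0}$ to $\bF_{p^n}$ has order
\[
\frac{p^n-1}{\gcd(p^n-1,p^f-1)}=d.
\]
The group of norm one in $k_w$ is an $H_w$-analytic manifold of dimension $n-1$, and it meets each proper intermediate field in a submanifold of smaller dimension. Without changing its residue or its norm, we may therefore move $u_w$ so that it generates $k_w$ over $H_w$.

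The minimal polynomial of each $u_w$ is monic and integral, of degree $n$ and with constant term $(-1)^n$. By the Chinese remainder theorem, we can approximate all of them by one monic $P\in\cO_H[t]$ with constant term $(-1)^n$. By Krasner's lemma, for a close enough approximation $K=H[t]/(P)$ is a field with $K\otimes_HH_w\simeq k_w$ for all $w\in S$. Under these isomorphisms the image $u$ of $t$ has the same residue as $u_w$. It is a unit of $\cO_K$.

Proposition \ref{PropLocal} and the choice of $S$ give $X^0(\bA_K)\neq\emptyset$. Proposition \ref{PropUnit} gives $X^0(\bA_K)^{\Br}=\emptyset$.

Given finitely many fields obtained in this way, we add to $S$ a place which splits completely in all of them. The construction then yields a new field.
\end{proof}

\begin{exmp}
Let $E=\bQ(\sqrt{-1})$ and let $n\geq3$ be odd. Let $B$ have invariant $1/n$ at $2+\sqrt{-1}$ and $3+2\sqrt{-1}$, invariant $-1/n$ at their conjugates, and invariant zero elsewhere. It has a positive involution by Albert's theorem, and it is neat by Example \ref{ExNeat}. For the signature $(1,n-1)$, we obtain a compact ball quotient of dimension $n-1$ over $\bQ(\sqrt{-1})$ which violates the Hasse principle over infinitely many extensions of degree $n$. For even $n$, the same holds after replacing $5$ and $13$ by two primes as in the first part of Example \ref{ExNeat}.
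\end{exmp}

\begin{rmk}
If $n$ is prime to $rf|\mu(E)|$, then the degree $n$ in Theorem \ref{ThmHPV} is the smallest possible. Indeed, let $k/E_\frp$ be a finite extension with $X(k)\neq\emptyset$. The obstruction to descending the corresponding triple $\uA$ to $k$ lies in $H^2(k,\mu(E))$, so it vanishes over an extension $k'/k$ of degree $|\mu(E)|$. An eigenspace of $\Lie(A)$ is then a $B_\frp\otimes_{E_\frp}k'$-module of dimension $nr$ or $ns$. Hence $k'$ splits $B_\frp$, and $n$ divides $[k:E_\frp]$. It follows that $n\mid[K:H]$ whenever $X^0(\bA_K)\neq\emptyset$.
\end{rmk}

\end{document}
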